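# Maximizers in the harmonic conformal class and the Riemannian ZAS inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jauregui maximized the least area needed to enclose the boundary of an asymptotically flat manifold over its harmonic conformal class. He showed that if a maximizer is smooth, then its outermost minimal area enclosure meets the boundary in a set of small measure. We prove, in every dimension and with no regularity assumption, that the maximizer is unique and that this contact set is empty. As consequences we obtain Jauregui's Penrose-type conjecture, his form of the conformal conjecture, the sharp inequality $I_1+I_2\ge0$ with its equality case, and Bray's Riemannian ZAS inequality for any number of singularities.

## 1. Introduction

### Setting

Let $(M^n,g)$, $n\ge3$, be a connected, complete, asymptotically flat manifold with one end, as in [J1]. Its boundary $\Sigma$ is smooth, compact, nonempty and possibly disconnected. Put
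$$p=\frac{2(n-1)}{n-2},\qquad k=\frac4{n-2},\qquad \omega=|S^{n-1}|.$$
Let $\nu$ be the unit normal of $\Sigma$ pointing into $M$. Let $\varphi$ be the harmonic function with $\varphi|_\Sigma=0$ and $\varphi\to1$ at infinity. Set $V=\partial_\nu\varphi/((n-2)\omega)$ and $\operatorname{cap}(g)=\int_\Sigma V$, and write $m$ for the ADM mass. The numbers
$$I_1=m(g)-2\operatorname{cap}(g),\qquad I_2=\frac{2}{(n-2)^2}\Big(\frac1\omega\int_\Sigma(\partial_\nu\varphi)^{\frac{2(n-1)}n}\Big)^{\frac n{n-1}}$$
depend only on the harmonic conformal class $[g]_h=\{u^kg: u>0 \text{ smooth},\ \Delta u=0,\ u\to1\}$ [J1].

Let $K$ be the Poisson kernel. For bounded $h$ on $\Sigma$, put $Ph(x)=\int_\Sigma K(x,z)h(z)\,dA(z)$ in the interior and $Ph=h$ on $\Sigma$. For bounded $f\ge0$ set
$$u_f=\varphi+Pf,\qquad g_f=u_f^k\,g .$$
The $g_f$-area of $\Sigma$ is $\int_\Sigma f^p$. If this is at most $A$, then by [J1, §4]
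$$m(g_f)=I_1+2\int_\Sigma Vf\ \le\ \mu(A):=I_1+\sqrt{2I_2}\,(A/\omega)^{1/p}.\tag{1}$$

Let $\mathcal A(f)$ be the infimum of the $g_f$-areas of surfaces enclosing $\Sigma$. For $C\ge1$, the area profile functions are
$$\alpha_C(A)=\sup\Big\{\mathcal A(f):0\le f\le C,\ \int_\Sigma f^p\le A\Big\},\qquad \alpha(A)=\lim_{C\to\infty}\alpha_C(A).$$
One has $\alpha_C(A)\le\alpha(A)\le A$, and $A_*:=\inf\{A>0:\alpha(A)<A\}$ is finite [J1, Proposition 15].

### Previous results

The main result of [J1] on maximizers is its Theorem 17. Suppose that $n\le7$, $\alpha(A)<A$, $C$ is large, and a maximizer for $\alpha_C(A)$ is *smooth and positive*. Then its outermost minimal area enclosure $\tilde\Sigma$ satisfies $\mathcal H^{n-1}(\tilde\Sigma\cap\Sigma)\le AC^{-p}$ and has mean curvature $O(C^{-2/(n-2)})$.

Jauregui conjectured that, when $R_g\ge0$, maximizers satisfy the Penrose inequality in the limit $C\to\infty$ [J1, Conjecture 19]. He showed that this would imply $I_1+I_2\ge0$.

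The *conformal conjecture*, in the form given in [J2] (see [Ku, Conjecture 1]), asks for $f\in L^p$ such that $\tilde\Sigma$ is disjoint from $\Sigma$ and the two areas differ by less than a given $\delta>0$. For $n=3$, Jauregui [J2] proved it under two assumptions: the maximizer of the problem without the constraint $f\le C$ is bounded, and it has finitely many minimal area enclosures. Kumar [Ku] removes the second assumption and leaves the general case open.

Bray's Riemannian ZAS inequality $m\ge m_{\rm ZAS}$ for zero area singularities was proved by Bray and Jauregui [BJ] conditionally on a conformal conjecture. It was known unconditionally for one singularity in dimension three (Robbins [R]), and when the relevant class $[g]_h$ contains a metric with outer-minimizing minimal boundary (Bray, see [BJ]). A different lower bound holds for conformally flat metrics [J3]. To my knowledge the general case was open, even for $n=3$.

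### New results

**Theorem A.** *Let $n\ge3$, with no curvature assumption. The functions $\alpha_C$ and $\alpha$ are concave. If $\alpha(A)<A$, there is $C_0=C_0(g,A)$ such that the following hold.*

*(a) For each $C\ge C_0$ there is a unique maximizer $f_C$ for $\alpha_C(A)$. It satisfies $\int f_C^p=A$ and $\operatorname{ess\,inf}f_C>0$. The functions $f_C$ converge in $L^1(\Sigma)$ as $C\to\infty$.*

*(b) For each $C\ge C_0$, the outermost minimal area enclosure for $g_{f_C}$ exists and is **disjoint from $\Sigma$**. In particular it is a minimal hypersurface, smooth if $n\le7$.*

*(c) For every $\varepsilon>0$ there is a **smooth** $f>0$ with $\int f^p=A$ and $\mathcal A(f)>\alpha(A)-\varepsilon$, such that **every** minimal area enclosure for $g_f$ is disjoint from $\Sigma$.*

By concavity, $\alpha(A)<A$ for all $A>A_*$, and $\alpha(A)\to A_*$ as $A\downarrow A_*$. Taking $A$ slightly larger than $A_*$ in (c) proves the conformal conjecture as stated above, in all dimensions and with a smooth conformal factor. We do not claim the version in which the two areas are exactly equal. It is not needed for the applications.

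**Theorem B.** *If $R_g\ge0$, $\alpha(A)<A$ and $C\ge C_0$, then*
$$m(g_{f_C})\ge\tfrac12\big(\alpha_C(A)/\omega\big)^{\frac{n-2}{n-1}}.$$
*Both sides converge as $C\to\infty$. Hence Conjecture 19 of [J1] holds, and $\mu(A)\ge\frac12(\alpha(A)/\omega)^{\frac{n-2}{n-1}}$.*

**Theorem C.** *If $R_g\ge0$, then, with no condition on the geometry or topology of $\Sigma$,*
$$I_1+I_2\ \ge\ \tfrac12\Big((A_*/\omega)^{1/p}-\sqrt{2I_2}\Big)^2\ \ge\ 0 .$$
*Moreover, $I_1+I_2=0$ if and only if $[g]_h$ contains a metric isometric to the exterior of a round ball in $\mathbb R^n$.*

Now let $g$ be smooth only on $M\setminus\Sigma$, with each component of $\Sigma$ a zero area singularity. The ZAS mass of [BJ] is
$$m_{\rm ZAS}(\Sigma)=\sup_{\{\Sigma_i\}}\ \limsup_{i\to\infty}\big(-I_2(M_i,g)\big).$$
Here $\{\Sigma_i\}$ ranges over sequences of smooth graphs converging to $\Sigma$, and $M_i$ is the exterior of $\Sigma_i$.

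**Corollary D (Riemannian ZAS inequality).** *If $R_g\ge0$, then $m(g)\ge m_{\rm ZAS}(\Sigma)$, for any number of singularities and every $n\ge3$.*

For $n\ge8$, Theorems B and C and Corollary D use the Penrose inequality from the preprint of Bi and Zhu [BZ]. Theorem A does not depend on it.

The starting point is that $\mathcal A(f)$ is a concave function of the area density $f^p$. The main difficulty is that the constraint $f\le C$ may be active at a contact point, so that $f$ cannot be increased there. A two-stage blow-up argument shows that $f$ then equals $C$ on a whole neighbourhood of the point. This makes $\Sigma$ strictly mean-concave there, which excludes contact.

The idea of concentrating a variation at a contact point, and the positive lower bound for maximizers, go back to [J2]. The passage from the Penrose inequality to the ZAS inequality is due to Bray and Jauregui [BJ, J1].

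## 2. Preliminaries

Attach a collar $N=\Sigma\times(-1,0)$ to $M$ and extend $g$ smoothly. Let $\rho$ be the signed distance from $\Sigma$, positive in the interior of $M$, and use Fermi coordinates $(z,\rho)$ near $\Sigma$. Balls, distances, volumes and perimeters refer to $g$.

To *blow up at $z\in\Sigma$ at scale $d$* means to dilate Fermi coordinates centred at $z$ by $1/d$, so that $N$ becomes $\{x_n<0\}$. The letter $L$ denotes large constants, independent of sequence indices and of the radii of small balls.

### The Poisson kernel

We use four standard facts (see [T, Ch. 7] and [S, Ch. II]). In them, $x$ ranges over a fixed bounded part of $M$.

* **(K1)** $L^{-1}\rho(x)\,d(x,z)^{-n}\le K(x,z)\le L\rho(x)\,d(x,z)^{-n}$.
* **(K2)** After blowing up at $z_i$ at scales $d_i\to0$, the functions $d_i^{n-1}K(\cdot,z_i)$ converge to $\frac2\omega x_n|x|^{-n}$ locally uniformly in $\{x_n>0\}$.
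* **(K3)** (Fatou's theorem.) $Ph(z,s)\to h(z)$ as $s\downarrow0$, for a.e. $z$.
* **(K4)** (Carleson embedding.) If a measure $\sigma$ on this bounded part of $M$ satisfies $\sigma(B_r)\le L_0r^{n-1}$ for all small balls, then $\int|Ph|^2d\sigma\le LL_0\int_\Sigma h^2$.

### Enclosures

An *enclosure* is a set $E\supset N$ of finite perimeter with $E\cap M$ bounded, taken modulo null sets. Its reduced boundary $\partial^*E\subset M$ is an enclosing surface in the sense of [J1]. Write
$$\sigma_E=\mathcal H^{n-1}\llcorner\partial^*E,\qquad \partial E=\operatorname{spt}\sigma_E,\qquad v(E)=\operatorname{Vol}(E\cap M).$$
The $g_f$-area of this surface is $|E|_f=\int u_f^p\,d\sigma_E$.

For Theorem A(c) we need a volume term. Given $\eta\in[0,1]$, put
$$F_f(E)=|E|_f+\eta\,v(E),\qquad \mathcal A_\eta(f)=\inf_EF_f(E).$$
Define $\alpha_{C,\eta}$ like $\alpha_C$, with $\mathcal A_\eta$ in place of $\mathcal A=\mathcal A_0$.

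Suppose $f$ ranges over a set bounded in $L^1$. By the maximum principle and gradient estimates, $u_f\to1$ and $|\nabla u_f|=o(|x|^{-1})$ at infinity, uniformly in $f$. Hence $u_f^p$ times the unit normal of the coordinate spheres has positive divergence on a fixed region $\{|x|\ge r_\infty\}$. By the divergence theorem, deleting a nontrivial part of $E$ lying in this region strictly decreases $F_f(E)$. **We therefore consider only enclosures disjoint from $\{|x|>r_\infty\}$.**

**Lemma 1.** *Let $f\ge0$ be bounded.*

*(i) The map $E\mapsto|E|_f$ is lower semicontinuous under $L^1$ convergence.*

*(ii) For each $\delta>0$ there are a compact set $Q\subset M\setminus\Sigma$ and $\kappa>0$ such that $|E|_f\le\int_\Sigma f^p-\delta$ implies $\sigma_E(Q)\ge\kappa$.*

*Proof.* For small $t>0$ set
$$w_t(z)=\inf_{0\le s\le t}u_f(z,s)^p,\qquad \vartheta_{E,t}(z)=\frac1t\int_0^t(1-\chi_E(z,s))\,ds .$$
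By (K3), $w_t\uparrow f^p$ a.e. as $t\downarrow0$.

For a.e. $z$, the slice of $E$ along the normal line at $z$ is locally a finite union of intervals, whose endpoints are exactly the points of $\partial^*E$ on that line [AFP, §3.11]. If $\vartheta_{E,t}(z)>0$, there is an endpoint in $[0,t)$. The area formula for the projection to $\Sigma$ gives
$$\int_{\{\rho\le t\}}u_f^p\,d\sigma_E\ge(1-Lt)\int_\Sigma w_t\,\vartheta_{E,t}.\tag{2}$$

(i) If $E_i\to E$, then (2) and interior lower semicontinuity give
$$\liminf|E_i|_f\ge\int_{\{\rho>t\}}u_f^p\,d\sigma_E+(1-Lt)\int_\Sigma w_t\,\vartheta_{E,t}.$$
By the description of the slices, $\vartheta_{E,t}\to1$ a.e. on $\Sigma\cap\partial^*E$ as $t\to0$. This proves (i).

(ii) Fix $t$ with $(1-Lt)\int w_t\ge\int f^p-\delta/2$. Then (2) gives $\int w_t(1-\vartheta_{E,t})\ge\delta/2$. So $v(E)\ge 2v_1$ for some $v_1>0$ independent of $E$.

Choose a small $t'$ with $\operatorname{Vol}\{0<\rho<t'\}\le v_1$, and let $Q=\{\rho\ge t'\}\setminus\{|x|>2r_\infty\}$. This is a connected smooth domain, and the volumes of $Q\cap E$ and $Q\setminus E$ are bounded below. The relative isoperimetric inequality gives (ii). ∎

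**Lemma 2.** *Let $0<c_0\le f\le C$, with $C\ge1$. The minimizers of $F_f$ form a nonempty $L^1$-compact set with a largest element. If $E$ is a minimizer, $B$ is a small ball, and $G$ is any set of finite perimeter with $E\triangle G\Subset B$, then*
$$\int_Bu_f^p\,d\sigma_E\le C^p\operatorname{Per}(G;B)+L\operatorname{Vol}(E\triangle G).\tag{3}$$
*For $x\in\partial E$ and small $r$,*
$$\sigma_E(B_r(x))\le Lr^{n-1},\qquad \min\{\operatorname{Vol}(B_r(x)\cap E),\operatorname{Vol}(B_r(x)\setminus E)\}\ge r^n/L.\tag{4}$$
*The constants depend only on $g,c_0,C$. Also $\mathcal H^{n-1}(\partial E\setminus\partial^*E)=0$.*

*Proof.* We have $\min(c_0,1)\le u_f\le C$. Existence and compactness follow from BV compactness and Lemma 1(i). The inequality of measures
$$\sigma_{E\cup G}+\sigma_{E\cap G}\le\sigma_E+\sigma_G\tag{5}$$
shows that a union of two minimizers is a minimizer. So a minimizer of greatest volume contains all the others.

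The divergence theorem for $\nabla\rho$ on $N\setminus G$ gives
$$\operatorname{Per}(N;B)\le\operatorname{Per}(G\cap N;B)+L\operatorname{Vol}(N\setminus G).$$
With (5), this yields $\operatorname{Per}(G\cup N;B)\le\operatorname{Per}(G;B)+L\operatorname{Vol}(E\triangle G)$. Comparing $E$ with the enclosure $G\cup N$ proves (3).

Taking $G=E\setminus B_r$ in (3) gives, for a.e. small $r$,
$$\sigma_E(B_r)\le L\big(\mathcal H^{n-1}(E\cap\partial B_r)+\operatorname{Vol}(E\cap B_r)\big).$$
Taking $G=E\cup B_r$ gives the same bound with the complement of $E$ on the right. The first estimate in (4) follows. By the isoperimetric inequality, each of the two volumes in (4), viewed as a positive function $\phi(r)$, satisfies $\phi^{(n-1)/n}\le L\phi'$ for small $r$. Integration gives the second estimate.

Thus $\partial E$ is the essential boundary of $E$, and the last assertion is Federer's theorem. ∎

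The boundary of the largest minimizer for $\eta=0$ is the *outermost minimal area enclosure*. We will also use a consequence of (4): if sets satisfying (4) uniformly converge in $L^1_{\rm loc}$, then their boundaries converge locally in the Hausdorff sense.

## 3. Concavity

**Lemma 3.** *Let $f_0,f_1\ge0$ be bounded, and let $f_t^p=(1-t)f_0^p+tf_1^p$ for $0<t<1$. Then*
$$u_{f_t}^p\ge(1-t)u_{f_0}^p+t\,u_{f_1}^p.\tag{6}$$
*If $0\le f\le f'\le C$, and $f'=C$ wherever $f'\ne f$, then*
$$u_{f'}^p-u_f^p\ge(u_{f'}/C)^{p-1}\,P(f'^p-f^p).\tag{7}$$

*Proof.* Both statements are clear on $\Sigma$. For interior $x$, consider the probability measure
$$\mathfrak h_x=K(x,\cdot)\,dA+\varphi(x)\delta_\infty\quad\text{on }\Sigma\cup\{\infty\}.$$
Extend each boundary function $f$ by $f(\infty)=1$, so that $u_f(x)=\int f\,d\mathfrak h_x$. For the norm $\|(a,b)\|_t=((1-t)|a|^p+t|b|^p)^{1/p}$ we have $f_t=\|(f_0,f_1)\|_t$, also at $\infty$. So (6) is the triangle inequality
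$$\int\|(f_0,f_1)\|_t\,d\mathfrak h_x\ge\Big\|\int(f_0,f_1)\,d\mathfrak h_x\Big\|_t .$$
For (7), take $f_0=f'$ and $f_1=f$, and differentiate (6) at $t=0$, where equality holds. ∎

Consequently $F_f(E)$ and $\mathcal A_\eta(f)$ are nondecreasing concave functions of $a=f^p$. The constraints $0\le a\le C^p$ and $\int a\le A$ are linear, so **$\alpha_{C,\eta}$ and $\alpha$ are concave**.

For fixed $E$, the function $a\mapsto F_{a^{1/p}}(E)$ is concave and $L^2$-continuous on the constraint set, hence weakly upper semicontinuous. The infimum over $E$ is then weakly upper semicontinuous too, so maximizers exist. If $C^p|\Sigma|\ge A$, monotonicity lets us choose one with $\int f^p=A$.

Let $f$ be a maximizer and put $\lambda=\alpha_{C,\eta}(A)/A$. Since $\alpha_{C,\eta}$ is concave and nonnegative, $\alpha_{C,\eta}(A+\delta)\le\lambda(A+\delta)$ for $\delta\ge0$. Hence
$$\mathcal A_\eta(f')-\mathcal A_\eta(f)\le\lambda\int_\Sigma(f'^p-f^p)\qquad\text{whenever } f\le f'\le C.\tag{8}$$

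**Example.** Let $M$ be the exterior of the Euclidean unit ball, let $\xi=(A/\omega)^{1/p}$, and let $C\ge\max(1,\xi)$. The maximizing densities for $\alpha_C(A)$ form a closed, convex, rotation-invariant subset of $L^2$. Its element of least norm is therefore constant, and by monotonicity $f\equiv\xi$ is a maximizer. This proves the conjecture in [J1, §7]. By the computation there, $\alpha(A)=A$ for $\xi\le2$, and $\alpha(A)=2^p\omega(\xi-1)^{p/2}$ for $\xi\ge2$.

## 4. The contact set is empty

**Proposition 4.** *For each $A>0$ there is $C_0(g,A)\ge\max\{1,(A/|\Sigma|)^{1/p}\}$ with the following property. Let $C\ge C_0$, $\eta\in[0,1]$ and $\lambda=\alpha_{C,\eta}(A)/A<1$. Let $f$ be a maximizer for $\alpha_{C,\eta}(A)$ with $\int f^p=A$. Then $\operatorname{ess\,inf}f>0$, and the largest minimizer $E^+$ of $F_f$ contains a neighbourhood of $\Sigma$.*

The proof occupies this section. The constant $C_0$ is chosen in Step 3.

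### Step 0: a positive lower bound

Apply Lemma 1(ii) with $2\delta=A-\mathcal A_\eta(f)$, and let $f'=\max(f,\varepsilon)$ with $0<\varepsilon<1$. On $Q$,
$$u_{f'}^p-u_f^p\ge p\varphi^{p-1}P(f'-f)\ge L^{-1}\int_\Sigma(f'-f).$$
Every enclosure satisfies either $F_f(E)\ge\mathcal A_\eta(f)+\delta$ or $\sigma_E(Q)\ge\kappa$. Using (8), we get
$$\min\Big\{\delta,\ \frac\kappa L\int(f'-f)\Big\}\le\mathcal A_\eta(f')-\mathcal A_\eta(f)\le p\varepsilon^{p-1}\int(f'-f).$$
For small $\varepsilon$ this forces $f'=f$ a.e.

So Lemma 2 applies, with uniform constants, to all functions between $f$ and $C$. Let $\mathcal M$ be the set of minimizers of $F_f$.

**Suppose, for a contradiction, that there is a point $y_0\in\Sigma\cap\partial E^+$.** Every $E\in\mathcal M$ satisfies $N\subset E\subset E^+$, so
$$y_0\in\partial E\qquad\text{for all }E\in\mathcal M.\tag{9}$$

For $y\in\Sigma$, let $f_{y,r}$ equal $C$ on $\Sigma\cap B_r(y)$ and $f$ elsewhere. This replacement increases the boundary area by
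$$D(y,r)=\int_{\Sigma\cap B_r(y)}(C^p-f^p).$$

### Step 1: $D(y_0,r)=o(r^{n-1})$ as $r\to0$

Suppose instead that $D_j:=D(y_0,r_j)\ge\delta r_j^{n-1}$ for some $\delta>0$ and $r_j\to0$. In this step all balls are centred at $y_0$. Put $f_j=f_{y_0,r_j}$. For $E\in\mathcal M$ define
$$e_j(E)=\frac{F_{f_j}(E)-\mathcal A_\eta(f)}{D_j}=\frac1{D_j}\int(u_{f_j}^p-u_f^p)\,d\sigma_E .$$
Each $e_j$ is nonnegative, bounded and lower semicontinuous on $\mathcal M$.

**Claim 1.** *There is a probability measure $\pi$ on $\mathcal M$ with $\int e_j\,d\pi\le\lambda$ for all $j$.*

Let $(\gamma_j)$ be a finitely supported probability vector. For $0<t<1$, let $E_t$ be a minimizer for the density $(1-t)f^p+t\sum\gamma_jf_j^p$. By (6) and (8),
$$(1-t)\big(F_f(E_t)-\mathcal A_\eta(f)\big)+t\sum\gamma_j\big(F_{f_j}(E_t)-\mathcal A_\eta(f)\big)\le t\lambda\sum\gamma_jD_j .$$
All terms on the left are nonnegative. By compactness and Lemma 1(i), a subsequential limit $E$ of $E_t$ as $t\to0$ lies in $\mathcal M$ and satisfies $\sum\gamma_jD_je_j(E)\le\lambda\sum\gamma_jD_j$.

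Thus every finite convex combination of the $e_j$ has minimum at most $\lambda$ on $\mathcal M$. Apply Sion's minimax theorem [Si] to $(\pi,\gamma)\mapsto\sum_{j\le J}\gamma_j\int e_j\,d\pi$. It shows that the set of probability measures with $\int e_j\,d\pi\le\lambda$ for all $j\le J$ is nonempty. These sets are weak-$*$ compact and decrease with $J$, so they have a common point. This proves Claim 1.

**Claim 2.** *$\liminf_je_j(E)\ge1$ for every $E\in\mathcal M$.*

First suppose that $\int_{M\setminus\Sigma}K(\cdot,y_0)\,d\sigma_E=\infty$. By (7),
$$e_j(E)\ge L^{-1}\int_{M\setminus\Sigma}D_j^{-1}P(f_j^p-f^p)\,d\sigma_E .$$
The integrand tends pointwise to $K(\cdot,y_0)$, so $e_j(E)\to\infty$ by Fatou's lemma.

Now suppose that the integral is finite. By (K1),
$$r^{-n}\int_{B_r}\rho\,d\sigma_E\le L\int_{B_r\setminus\Sigma}K(\cdot,y_0)\,d\sigma_E\to0\qquad(r\to0).$$
By (4), blow-ups of $E$ at $y_0$ subconverge in $L^1_{\rm loc}$. Every limit contains $\{x_n<0\}$ and, by the last display, has no perimeter in $\{x_n>0\}$. It is not all of $\mathbb R^n$, by (9) and (4). So the blow-ups converge to $\{x_n<0\}$.

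By the coarea formula, there are radii $s_j>r_j$ with $s_j/r_j\to1$ and $\mathcal H^{n-1}(E\cap M\cap\partial B_{s_j})=o(r_j^{n-1})$. Comparing $E$ with $N\cup(E\setminus B_{s_j})$ gives
$$\int_{B_{r_j}}u_f^p\,d\sigma_E\le\int_{\Sigma\cap B_{r_j}}f^p+o(r_j^{n-1}).\tag{10}$$

Next fix $\theta,\tau\in(0,1)$, and let $U_j=B_{\theta r_j}\cap\{|\rho|<\tau r_j\}$. By (K1), on $U_j\cap M$ we have
$$C-u_{f_j}=(C-1)\varphi+P(C-f_j)\le\frac{L\tau}{1-\theta}.$$
Lower semicontinuity of perimeter under the blow-up gives $\sigma_E(U_j)\ge(\theta^{n-1}-o(1))|\Sigma\cap B_{r_j}|$. Letting $j\to\infty$, then $\tau\to0$, then $\theta\to1$, we obtain
$$\int_{B_{r_j}}u_{f_j}^p\,d\sigma_E\ge C^p|\Sigma\cap B_{r_j}|-o(r_j^{n-1}).\tag{11}$$
Since $u_{f_j}\ge u_f$ everywhere, (10) and (11) give $D_je_j(E)\ge D_j-o(r_j^{n-1})$. As $D_j\ge\delta r_j^{n-1}$, Claim 2 follows.

The two claims and Fatou's lemma give $1\le\liminf\int e_j\,d\pi\le\lambda<1$. This contradiction completes Step 1.

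### Step 2: $f=C$ almost everywhere near $y_0$

Fix $\theta\in(0,1)$ with $\theta^n>\lambda$.

**Claim 3.** *There is $\varepsilon>0$ with the following property. Suppose $y\in\Sigma$, $0<r\le\ell:=d(y,y_0)\le\varepsilon$, and $D(y,s)\le\varepsilon s^{n-1}$ for all $s\in[r,\ell]$. Then $D(y,\theta r)\le\theta^nD(y,r)$.*

Suppose that $y_i,r_i$ are counterexamples for a sequence $\varepsilon_i\to0$. Then
$$D(y_i,s_i)=o(s_i^{n-1})\qquad\text{whenever } r_i\le s_i\to0.\tag{12}$$
For $s_i\le d(y_i,y_0)$ this is the hypothesis. Otherwise $D(y_i,s_i)\le D(y_0,2s_i)$, and Step 1 applies.

Put $f_i=f_{y_i,r_i}$ and $u_i=u_{f_i}$, and let $E_i$ minimize $F_{f_i}$. By (8),
$$\mathcal A_\eta(f)\le F_f(E_i)\le F_{f_i}(E_i)\le\mathcal A_\eta(f)+\lambda D(y_i,r_i).\tag{13}$$
After passing to a subsequence, $E_i$ therefore converges to an element of $\mathcal M$. By (9), $d(y_0,\partial E_i)\to0$.

*Choice of a blow-up point.* For $z\in\Sigma$ define
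$$\beta_i(z)=\chi_{\partial^*E_i}(z)+\int_{M\setminus\Sigma}(u_i/C)^{p-1}K(\cdot,z)\,d\sigma_{E_i}.$$
By (7), Tonelli's theorem, (13), and the failure of the claim,
$$\int_{\Sigma\cap B_{r_i}(y_i)}(C^p-f^p)\,\beta_i\le F_{f_i}(E_i)-F_f(E_i)\le\lambda D(y_i,r_i)<\lambda\theta^{-n}D(y_i,\theta r_i).$$
So $\beta_i<\lambda\theta^{-n}$ on a subset of $\Sigma\cap B_{\theta r_i}(y_i)$ of positive measure. By the last assertion of Lemma 2, $\beta_i\ge1$ a.e. on $\Sigma\cap\partial E_i$. We can therefore choose
$$z_i\in\big(\Sigma\cap B_{\theta r_i}(y_i)\big)\setminus\partial E_i\qquad\text{with}\qquad\beta_i(z_i)<\lambda\theta^{-n}<1.\tag{14}$$
Let $d_i=d(z_i,\partial E_i)$. Then $d_i>0$ and $d_i\to0$. We blow up at $z_i$ at scale $d_i$.

*The conformal factor becomes constant.* For every fixed $T>0$,
$$\int_{\Sigma\cap B_{Td_i}(z_i)}(C^p-f_i^p)=o(d_i^{n-1}).\tag{15}$$
Indeed, the integral vanishes if $Td_i\le(1-\theta)r_i$. Otherwise it is at most $D(y_i,s_i)$, where $s_i=r_i+Td_i\le2Td_i/(1-\theta)$, and (12) applies.

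Fix $S>0$ and write $B^i=B_{Sd_i}(z_i)$. For $T\ge2S$, split $C-f_i=h_i+h_i'$, where $h_i$ is the part supported in $B_{Td_i}(z_i)$. By (15), $\int h_i^2=o(d_i^{n-1})$. By (K1), on $B^i\cap M$,
$$0\le C-u_i=(C-1)\varphi+Ph_i+Ph_i'\le LSd_i+Ph_i+LS/T .$$
Estimate $Ph_i$ pointwise by (K1), and in $L^2(\sigma_{E_i})$ by (K4) and (4). Let $i\to\infty$ and then $T\to\infty$. We find that the blow-ups of $u_i$ converge to $C$ locally uniformly in $\{x_n>0\}$, and that
$$\int_{B^i}(C^p-u_i^p)\,d\sigma_{E_i}=o(d_i^{n-1}).\tag{16}$$

*The surface becomes a hyperplane.* By (3) and (16),
$$\operatorname{Per}(E_i;B^i)\le\operatorname{Per}(G;B^i)+o(d_i^{n-1}),$$
uniformly over all $G$ with $G\triangle E_i\Subset B^i$. This holds for every $S$. By the usual compactness theorem, a subsequence of the blow-ups of $E_i$ converges to a set $E_\infty$ that locally minimizes Euclidean perimeter in all of $\mathbb R^n$. This set contains $\{x_n<0\}$, and $d(0,\partial E_\infty)=1$ by (4).

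A perimeter minimizer with nonempty boundary that contains a half-space is itself a half-space [G, Chs. 15 and 17]. (Its tangent cone at infinity is a minimizing cone lying on one side of a hyperplane, hence flat, and the monotonicity formula then applies.) So $E_\infty=\{x_n<1\}$.

Now (K2), the convergence $u_i\to C$, and lower semicontinuity give
$$\liminf\beta_i(z_i)\ge\int_{\{x_n=1\}}\frac2\omega|x|^{-n}\,d\mathcal H^{n-1}=1 .$$
This contradicts (14) and proves Claim 3.

*Iteration.* Let $y\in\Sigma\setminus\{y_0\}$ and $\ell=d(y,y_0)$. If $\ell$ is small enough, Step 1 gives
$$D(y,\ell)\le D(y_0,2\ell)\le\varepsilon(\theta\ell)^{n-1}.$$
We show by induction that $D(y,\theta^j\ell)\le\theta^{jn}D(y,\ell)$ for all $j\ge0$. Suppose this holds for $j\le J$. Given $s\in[\theta^J\ell,\ell]$, choose $j\le J$ with $\theta^{j+1}\ell\le s\le\theta^j\ell$. Then
$$D(y,s)\le\theta^{jn}\varepsilon(\theta\ell)^{n-1}\le\varepsilon s^{n-1}.$$
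Claim 3 with $r=\theta^J\ell$ gives the case $J+1$.

Hence $D(y,r)=O(r^n)$ as $r\to0$, for each $y\ne y_0$ near $y_0$. By Lebesgue differentiation, $f=C$ a.e. near $y_0$.

### Step 3: a barrier at $y_0$

By Step 2, $u=u_f$ is smooth up to $\Sigma$ near $y_0$, and $u(y_0)=C$. We have $1-u/C\ge P(1-f/C)$. Divide by $\rho$ and approach $y_0$ along the normal. By (K1), Fatou's lemma and Hölder's inequality, for every $s>0$,
$$-\frac{\partial_\nu u(y_0)}{C}\ge c\int_\Sigma\frac{1-f(z)/C}{d(y_0,z)^n}\,dA\ge c\int_{\Sigma\setminus B_s(y_0)}\frac{dA}{d(y_0,z)^{n}}-\frac{c\,A^{1/p}|\Sigma|^{1-1/p}}{s^nC}.$$
Here $c>0$ depends only on $g$.

Let $H=\Delta\rho|_\Sigma$ be the mean curvature of $\Sigma$. The first term on the right tends to infinity as $s\to0$, uniformly in $y_0$. Choose $s=s(g)$ so that it is at least $\max|H|+2$. Then choose $C_0(g,A)$ so that the subtracted term is at most $1$ for $C\ge C_0$. It follows that
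$$H+p\,\partial_\nu u/u\le-p<-2\qquad\text{at }y_0 .$$

In Fermi coordinates near $y_0$, put $\psi=\rho+\tau\,d_\Sigma(z,y_0)^2$ and $Y=u^p\nabla\psi/|\nabla\psi|$. For small $\tau>0$,
$$\operatorname{div}Y(y_0)=C^p\big(H+2\tau(n-1)+p\,\partial_\nu u/u\big)<-2 .$$
For small $t>0$, we then have $\operatorname{div}Y<-2$ on the relative neighbourhood $W=M\cap\{\psi<t\}$ of $y_0$.

The field $Y$ has length $u^p$ and is an outward normal along $\{\psi=t\}$. The divergence theorem on $W\setminus E^+$ therefore gives
$$0\le F_f(E^+\cup W)-F_f(E^+)\le\int_{W\setminus E^+}(\operatorname{div}Y+\eta)\le-\operatorname{Vol}(W\setminus E^+).$$
So $E^+\supset N\cup W$, which contradicts $y_0\in\partial E^+$.

Thus $\partial E^+\cap\Sigma=\emptyset$. Since $E^+\supset N$, Proposition 4 follows. ∎

## 5. Proof of Theorem A

Concavity was proved in Section 3. Assume $\alpha(A)<A$.

### Uniqueness and convergence

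Let $f_i$ and $f_i'$ be maximizers for $\alpha_{C_i}(A)$ and $\alpha_{C_i'}(A)$, where $C_0\le C_i\le C_i'$ and $\alpha_{C_i'}(A)-\alpha_{C_i}(A)\to0$. We claim that
$$\|f_i-f_i'\|_{L^1}\to0.\tag{17}$$
Applied to constant sequences, this gives uniqueness. Applied with $C_i\to\infty$, it shows that $f_C$ is Cauchy in $L^1$.

Let $b=(A/|\Sigma|)^{1/p}$ and $h_i^p=\frac12(f_i^p+f_i'^p)$. For large $i$, choose $t_i\in(0,1)$ with $t_i\to0$ and $\alpha_{C_i'}(A)-\alpha_{C_i}(A)\le t_i^2$. The density $(1-t_i)h_i^p+t_ib^p$ is admissible for $\alpha_{C_i'}(A)$. By (6), there is an enclosure $E_i$ with
$$(1-t_i)|E_i|_{h_i}+t_i|E_i|_b\le\alpha_{C_i}(A)+2t_i^2 .$$
All the boundary data here are bounded in $L^1$, so $r_\infty$ is independent of $i$. Also
$$|E_i|_{h_i}\ge\tfrac12\big(|E_i|_{f_i}+|E_i|_{f_i'}\big)\ge\alpha_{C_i}(A).$$
These inequalities imply $|E_i|_b\le\alpha(A)+2t_i$ and
$$\int\Big(u_{h_i}^p-\tfrac12u_{f_i}^p-\tfrac12u_{f_i'}^p\Big)d\sigma_{E_i}\to0 .$$
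The integrand is nonnegative. By Lemma 1(ii) applied to the constant $b$, it tends to zero along some points $x_i$ in a fixed compact set $Q\subset M\setminus\Sigma$.

Write $Z_i=(f_i,f_i')$ and $\|\cdot\|=\|\cdot\|_{1/2}$. Choose a linear functional $\Lambda_i$ on $\mathbb R^2$ of norm one with $\Lambda_i(\int Z_i\,d\mathfrak h_{x_i})=\|\int Z_i\,d\mathfrak h_{x_i}\|$. The previous paragraph implies
$$\int\big(\|Z_i\|-\Lambda_i(Z_i)\big)\,d\mathfrak h_{x_i}\to0,$$
and the integrand is nonnegative.

The atom at infinity has mass at least $\min_Q\varphi>0$, so $\Lambda_i(1,1)\to1$. The only functional of norm one with value $1$ at $(1,1)$ is $\Lambda(a,a')=(a+a')/2$. Hence $\Lambda_i\to\Lambda$. Since $K$ is bounded below on $Q\times\Sigma$ and $Z_i$ is bounded in $L^1$, we obtain $\int_\Sigma(\|Z_i\|-\Lambda(Z_i))\to0$.

By strict convexity and homogeneity, for each $\varepsilon>0$ there is $L_\varepsilon$ such that
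$$|a-a'|\le\varepsilon\|(a,a')\|+L_\varepsilon\big(\|(a,a')\|-\Lambda(a,a')\big).$$
Integrating this over $\Sigma$ proves (17).

Some maximizer has boundary area $A$, so the unique one does. The rest of (a) and (b) is Proposition 4 with $\eta=0$, together with interior regularity of area-minimizing boundaries.

### Proof of (c)

Choose $C\ge C_0$ with $\alpha_C(A)>\alpha(A)-\varepsilon$. Let $v_0=\operatorname{Vol}(M\setminus\{|x|>r_\infty\})$, so that $\mathcal A\le\mathcal A_\eta\le\mathcal A+\eta v_0$. Choose $\eta\in(0,1]$ so small that
$$\alpha_C(A)+\eta v_0<A,\qquad\alpha_C(A)-\eta v_0>\alpha(A)-\varepsilon .$$
Let $f$ and $E^+$ be as in Proposition 4 for this $\eta$. Then $\mathcal A(f)>\alpha(A)-\varepsilon$.

Let $G$ be any minimizer of $|\cdot|_f$, without the volume term. Since $|G\cup E^+|_f\ge|G|_f$, (5) gives $|G\cap E^+|_f\le|E^+|_f$. Since $E^+$ minimizes $F_f$ and $\eta>0$, it follows that $v(G\cap E^+)\ge v(E^+)$. So $G\supset E^+$, and $\partial G\cap\Sigma=\emptyset$.

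Take smooth $f_i\to f$ in $L^2$, with $\int f_i^p=A$ and with uniform positive upper and lower bounds. Let $G_i$ be any minimizer of $|\cdot|_{f_i}$. By (4) and (K4),
$$|G_i|_{f_i}-|G_i|_f\to0,\qquad|G|_{f_i}\to|G|_f .$$
Hence $\mathcal A(f_i)\to\mathcal A(f)$, and every subsequential limit of $G_i$ minimizes $|\cdot|_f$.

The boundary of each such limit avoids $\Sigma$. By Hausdorff convergence, $\partial G_i\cap\Sigma=\emptyset$ for large $i$. Since the minimizers $G_i$ were chosen arbitrarily, $f_i$ satisfies (c) for large $i$. ∎

## 6. The mass inequalities

We use two known theorems about one-ended asymptotically flat manifolds with compact boundary and nonnegative scalar curvature.

**Penrose inequality** ([B] for $n=3$, [BL] for $n\le7$, [BZ, Theorem 1.2] for all $n$). *Suppose the metric extends smoothly across the boundary. Suppose the boundary is locally perimeter minimizing, possibly singular if $n\ge8$, and is its own outermost minimal area enclosure. If its area is $a$, then $m\ge\frac12(a/\omega)^{\frac{n-2}{n-1}}$.*

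**Mass–capacity inequality** ([B] for $n=3$, [HM] for general $n$; see also [BZ, §3]). *If the boundary is smooth and minimal, then $m\ge\operatorname{cap}$. Equality holds only for the exterior of the horizon in a Schwarzschild manifold.*

### Proof of Theorem B

Let $E^+$ be the largest minimizer of $|\cdot|_{f_C}$. By Theorem A(b), $\partial E^+$ lies in the interior of $M$. There the metric $g_{f_C}$ is smooth, with scalar curvature $u_{f_C}^{-k}R_g\ge0$.

So $\partial E^+$ is locally perimeter minimizing for this metric, is its own outermost minimal area enclosure, and has area $\alpha_C(A)$. Its exterior has no bounded component, because filling one in would give a larger minimizer. The Penrose inequality on this exterior gives the stated bound.

The masses converge as $C\to\infty$ by (1) and Theorem A(a). They are at most $\mu(A)$ by (1). ∎

### Proof of Theorem C

**The inequality.** Put $\xi=(A_*/\omega)^{1/p}$, and note that $\frac{n-2}{n-1}=\frac2p$. Letting $A\downarrow A_*$ in the last inequality of Theorem B gives
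$$I_1+\sqrt{2I_2}\,\xi\ge\tfrac12\xi^2 .$$
Completing the square gives the stated inequality.

**The equality case.** The exterior of a Euclidean ball of radius $r$ has $I_2=-I_1=2r^{n-2}$.

Conversely, suppose $I_1+I_2=0$. Let $f=tV^{1/(p-1)}$ with $t>0$. The function playing the role of $\varphi$ for $g_f$ is $\varphi/u_f$. Its $g_f$-normal derivative on $\Sigma$ is $f^{1-p}\partial_\nu\varphi$, which is constant. By (1), $\operatorname{cap}(g_f)=\int Vf$, and we choose $t$ so that this equals $I_2$. Replacing $g$ by $g_f$, we may assume
$$\partial_\nu\varphi\text{ is constant on }\Sigma,\qquad m(g)=\operatorname{cap}(g)=I_2.\tag{18}$$

We now use the usual variational argument for static potentials (cf. [C]). Let $h$ be a smooth symmetric 2-tensor with compact support in $M\setminus\Sigma$, and let $g_s=g+sh$. For small $|s|$, solve
$$-\tfrac{4(n-1)}{n-2}\Delta_{g_s}w_s+(R_{g_s}-R_g)w_s=0,\qquad w_s|_\Sigma=1,\qquad w_s\to1\text{ at infinity}.$$
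This is a small compactly supported perturbation of the Dirichlet problem for $\Delta_g$. It has a unique positive solution, which depends smoothly on $s$, and $w_0=1$.

The metric $\hat g_s=w_s^kg_s$ is asymptotically flat and has scalar curvature $w_s^{-k}R_g\ge0$. By the inequality just proved, $(I_1+I_2)(\hat g_s)$ has a minimum at $s=0$.

Denote derivatives at $s=0$ by dots. The metric induced on $\Sigma$ does not depend on $s$, and $\partial_\nu\varphi$ is constant at $s=0$. Differentiating the definitions of $I_2$ and $\operatorname{cap}$ therefore gives
$$\dot I_2/I_2=2\,(\operatorname{cap})^{\cdot}/\operatorname{cap}.$$
By (18), $\dot I_2=2(\operatorname{cap})^{\cdot}$, and hence $\dot m=\dot I_1+\dot I_2=0$.

On the other hand, $\frac{4(n-1)}{n-2}\Delta\dot w=DR_g(h)$, and $\dot w$ vanishes on $\Sigma$ and at infinity. By the conformal change formula for the mass and Green's identity,
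$$\dot m=-\frac2{(n-2)\omega}\int_M\varphi\,\Delta\dot w=-\frac1{2(n-1)\omega}\int_M\big\langle\nabla^2\varphi-\varphi\operatorname{Ric},\,h\big\rangle .$$
Since $h$ is arbitrary, $\nabla^2\varphi=\varphi\operatorname{Ric}$.

On $\Sigma$ we have $\varphi=0$ and $\partial_\nu\varphi>0$, so this equation shows that $\Sigma$ is totally geodesic. By (18) and the equality case of the mass–capacity inequality, $(M,g)$ is a Schwarzschild exterior. Its harmonic conformal class contains the flat exterior of a round ball. ∎

### Proof of Corollary D

Each $(M_i,g)$ is smooth up to its boundary and has ADM mass $m(g)$. By Theorem C,
$$m(g)\ge2\operatorname{cap}(M_i,g)-I_2(M_i,g)\ge-I_2(M_i,g).$$
Take the limit superior in $i$, and then the supremum over all sequences. ∎

In particular, suppose $g=\bar\varphi^k\bar g$ has a global harmonic resolution $(\bar g,\bar\varphi)$ in the sense of [BJ]. Then $m(g)=I_1(\bar g)$, and the regular mass of the singularities is $-I_2(\bar g)$. By Theorem C, these two numbers are equal exactly when $g$ is a Schwarzschild metric of negative mass.
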